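# A classification of solvable face models on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The positive regular solutions of the face Yang–Baxter equation are classified on every tree other than a star, with no Ansatz or symmetry imposed on the weights. Elliptic weights occur only on diagrams of types $A$ and $D$, and all other solutions are given by explicit trigonometric or rational formulas.

## 1 Introduction

A face model with adjacency graph $G$ is given by an operator $R(u)$ on walks of length two in $G$, whose matrix elements are the Boltzmann weights. The model is solvable when
$$R_1(u)R_2(u+t)R_1(t)=R_2(t)R_1(u+t)R_2(u).\tag{1}$$
We call a solution *positive* if $R(0)=1$ and every weight allowed by $G$ is real analytic near $u=0$ and positive for small $u>0$.

Elliptic solutions are known on the diagrams $A_n$ [1, 2], $D_n$ [3] and their affine versions [4]. The Temperley–Lieb algebra gives a solution on every finite connected graph [5, 6]. Further trigonometric solutions come from Fuss–Catalan algebras [7] and, for spin models, from auxiliary trees [8]. To determine *all* solutions on a given graph is a different problem. It is discussed in [9], and within a fixed algebra in [10]. We know of no published answer even for $E_6,E_7,E_8$, where only the critical weights of [5] have been found.

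Theorem 3.2 solves this problem for all trees except stars. Besides the known elliptic and free fermion weights, the list contains a family in which each height carries a small tree of its own. This family includes the Temperley–Lieb weights, and is strictly larger on some finite trees.

The proof rests on two facts. Along an edge joining two non-leaves, three of the weights satisfy Fay's identity. This attaches to the model a period group $L$ and a crossing parameter $\lambda$. The weights around a height then degenerate to rank one at every point of $\lambda+L$. Evaluating (1) at $u+t=\lambda$ yields crossing symmetry, and evaluating it at the other points restricts the branching of $G$. (Such a pair of evaluations is used in [11] for the exchange relation of vertex operators.)

Stars, which we do not classify, and graphs with cycles are discussed in Section 5.

## 2 Face weights on a tree

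### 2.1 Notation

Let $G$ be a locally finite tree, and $N(v)$ the set of neighbours of $v$. A vertex is *inner* if it is not a leaf, and an edge is inner if both ends are. A *star* is a tree with no inner edge. We write $f\sim g$ if $f=ce^{\nu u}g$ with $c\ne0$, and set $\bar f(u)=-f(-u)$.

The operator $R(u)$ fixes the ends of a walk, so it has the form
$$R\,(v,j,v)=\sum_{i\in N(v)}A^v_{ij}\,(v,i,v),\qquad R\,(i,v,j)=B^v_{ij}\,(i,v,j)\quad(i\ne j).\tag{2}$$
For a leaf $k\in N(v)$ we put $B^v_{kk}=A^k_{vv}$.

The operators $R_1,R_2$ act on the first and the last two steps of a walk of length three. On a walk $(a,v,w,a')$ without backtracking, (1) says that $B^v_{aw}/B^w_{va'}=e^{\nu u}$ for some $\nu$. The other walks span spaces $H_{vw}$, one for each directed edge, with basis $(v,a,v,w)$, $(v,w,a',w)$. Thus $H_{vw}$ consists of $\mathbb C^{N(v)}$ and $\mathbb C^{N(w)}$ glued along $e_w=e_v$, and on it
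$$R_1=A^v\oplus\mathrm{diag}(B^w_{va'})_{a'\ne v},\qquad R_2=\mathrm{diag}(B^v_{aw})_{a\ne w}\oplus A^w.\tag{3}$$

Two solutions are *equivalent* if they are related by the following operations, with complex parameters.

- **(a1)** Replace $R(u)$ by $f(u)R(cu)$, with $f$ scalar.
- **(a2)** (Gauge.) Given $g_{vi}=-g_{iv}$, multiply $A^v_{ij}$ by $e^{-(g_{vi}+g_{vj})u}$ and $B^v_{ij}$ by $e^{(g_{vi}+g_{vj})u}$.
- **(a3)** Conjugate each $A^v$ by a constant diagonal matrix.
- **(a4)** If a permutation $\tau$ of the leaves in $N(v)$ satisfies $B^v_{\tau i,\tau j}=B^v_{ij}$, replace $B^v_{ij}$ by $B^v_{i,\tau j}$.

The first three are the standard symmetries of (1). The last permutes the equations on the spaces $H_{vk}$, and those on the spaces $H_{kv}$, for leaves $k$.

### 2.2 Properties of the Kronecker function

Let $L\subset\mathbb C$ be a discrete subgroup of rank $2$, $1$ or $0$, with Weierstrass functions $\sigma,\zeta,\wp$. The cubic $Y^2=4X^3-g_2X-g_3$ is then smooth, nodal or cuspidal. For a smooth point $p=(X,Y)=(\wp(\omega),\wp'(\omega))$ set
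$$\Phi(u,\omega)=\frac{\sigma(u+\omega)}{\sigma(u)\sigma(\omega)},\qquad \Psi(u;p)=e^{-\zeta(\omega)u}\Phi(u,\omega).$$
We have $\log(u\Psi)=-Xu^2/2-Yu^3/6+O(u^4)$, and all coefficients are polynomials in $X,Y,g_2,g_3$. At a singular point, $\Psi$ is the limit as $\omega\to\infty$. This is $1/\sinh u$ for $L=\pi i\mathbb Z$ and $1/u$ for $L=0$.

We call $f=e^{cu}\Psi(u;p)$ a *Kronecker function with point $p$*. Its poles are simple and form the set $L$. It has constant multipliers, $f(u+\ell)=\chi_f(\ell)f(u)$ for $\ell\in L$, and
$$f(u)f(-u)=X-\wp(u).\tag{4}$$
The function $\bar f$ has the point $(X,-Y)$.

We call $(\alpha,\beta;B)$ a *Fay triple* if
$$\alpha(u)\beta(u+t)=\alpha(-t)B(u+t)+\beta(t)B(u).\tag{5}$$
Fay's identity says that $(\Phi(u,\omega),\Phi(u,\omega');\Phi(u,\omega+\omega'))$ is such a triple. Converse statements for related equations are in [12, 13]. We need the degenerate cases precisely, so we include a proof.

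**Lemma 2.1.** *Let $(\alpha,\beta;B)$ be a Fay triple of meromorphic germs of the form $1/u+O(1)$. Then $\alpha,\beta,\bar B$ are Kronecker functions for the same $L$. Their points are the intersection of the cubic with a line of slope $-2s$, where $s$ is the sum of their constant terms.*

*Proof.* Put $(f_1,f_2,f_3)=(\alpha,\beta,\bar B)$ and $\log(uf_i)=c_iu-X_iu^2/2-Y_iu^3/6+\cdots$. Equation (5) reads
$$f_1(u_1)f_2(-u_3)+f_2(u_2)f_3(-u_1)+f_3(u_3)f_1(-u_2)=0\qquad(u_1+u_2+u_3=0),$$
so it is cyclically symmetric. Letting $t\to0$ in (5) gives $f_1f_2=-(\bar f_3)'+(c_1+c_2)\bar f_3$, together with its cyclic permutations.

Suppose two solutions first differ in the coefficients of $u^n$, $n\geq1$, by $\epsilon_i$. Then $\epsilon_1+\epsilon_2=(-1)^nn\epsilon_3$, and cyclically. Hence either $n=1$ and $\sum\epsilon_i=0$, or $n=2$ and the $\epsilon_i$ are equal. A solution is therefore determined by the six numbers $c_1,c_2,c_3$, $X_1-X_2$, $X_2-X_3$, $\sum Y_i$.

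It remains to realize any six values by a triple of the stated kind. Fix $X_i,Y_i,y$ by $\sum X_i=s^2$ and $Y_i=y-2sX_i$. Take the cubic
$$Y^2=4\prod_i(X-X_i)+(y-2sX)^2,$$
which has no $X^2$ term, and put $f_i=e^{c_iu}\Psi(u;(X_i,Y_i))$. Generically the cubic is smooth, and we may take $\sum\omega_i=0$. The addition formula for $\zeta$ gives $\sum\zeta(\omega_i)=s$. Thus $f_i=e^{\nu_iu}\Phi(u,\omega_i)$ with $\sum\nu_i=0$, and (5) follows from Fay's identity. By polynomiality it holds for all values. $\square$

We shall use two consequences. If one of the three points is singular, so is a second. Any two of the functions determine the third, unless both have the singular point.

## 3 The solutions

### 3.1 Three families

**(E) Elliptic weights** [1, 2]. Let $L$ have rank two, $\lambda\notin L$ and $\omega_n=\omega+n\lambda$. Let $G$ be a maximal interval of $\mathbb Z$ on which $\omega_n\notin L$, and set
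$$B^n_{n\pm1,n\mp1}=\Phi(u,-\lambda),\qquad A^n_{n\pm1,n\pm1}=\Phi(u,\pm\omega_n),\qquad A^n_{n\pm1,n\mp1}=\sqrt{\wp(\lambda)-\wp(\omega_n)}.$$

For the other two families, let either $[u]=\sinh u$ and $q=e^\lambda$, or $[u]=u$ and $q=1$. Assume $[\lambda]\ne0$ and put
$$b=\frac{[\lambda-u]}{[u]},\qquad h=\frac{[\lambda]}{[u]},\qquad d=q+q^{-1}.$$
Then
$$b(u)+b(-u)=-d,\qquad b(u)b(t)=b(u+t)\bigl(b(u)+b(t)+d\bigr)+1.\tag{6}$$
By (6), $(b+\psi,b+\psi^{-1};b)$ is a Fay triple for each $\psi\neq0$. We have $b+q^{\pm1}=e^{\pm u}h$ in the trigonometric case and $b+1=h$ in the rational case. Hence $(h,h;b)$ is a Fay triple, and so is $(h,h;\bar b)$ by $\lambda\to-\lambda$.

**(F) Free fermion weights** (the $gl(1|1)$ case of [14]). Here $G=\mathbb Z$ and
$$A^n=\begin{pmatrix}h&1\\1&h\end{pmatrix},\qquad B^n_{n+1,n-1}=b,\qquad B^n_{n-1,n+1}=\bar b.$$

**(H) Hierarchical weights.** Choose nonzero numbers $\psi_{vi}$ on the directed edges of $G$, with $\psi_{vi}\psi_{iv}=1$. For each $v$ choose a sign $\varepsilon$, a finite tree $T_v$ and a map $N(v)\to T_v$ such that
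$$\sum_{i\mapsto y}\psi_{vi}=d-q^{-\varepsilon}\deg y\qquad\text{for every vertex }y\in T_v.\tag{7}$$
In the rational case $T_v$ is required to be a point. Let $x_{ij}$ be $-\varepsilon$ times the distance between the images of $i$ and $j$, and set
$$A^v_{ij}=b\,\delta_{ij}+\psi_{vj}\,e^{x_{ij}(\lambda-u)},\qquad B^v_{ij}=b\,e^{x_{ij}u}\quad(i\ne j).\tag{8}$$
If every $T_v$ is a point, then $\psi_{vi}=S_i/S_v$ for an eigenvector $S$ of $G$ with eigenvalue $d$. These are the Temperley–Lieb weights.

**Proposition 3.1.** *The weights* (H) *satisfy* (1).

*Proof.* Only the spaces $H_{vk}$ need checking. The substitution $(\lambda,u)\to(-\lambda,-u)$ fixes $b$ and has the effect of reversing $\varepsilon$, so in treating $A^v$ we may take $\varepsilon=1$. Put
$$z=e^{-2u},\qquad m_j=\psi_{vj}q^{-2|x_{jk}|},\qquad n_{ij}=\tfrac12\bigl(|x_{ik}|+|x_{jk}|-|x_{ij}|\bigr).$$
Apply the gauge $g_{vi}=|x_{ik}|$, and multiply $A^v_{ij}$ by $q^{|x_{ik}|-|x_{jk}|}$. Then $B^v_{ik}$ becomes $b$ for $i\ne k$, and $A^v_{ij}$ becomes $bz^{n_{ii}}\delta_{ij}+m_j(q^2z)^{n_{ij}}$. Since $q^2z-1=q(1-z)b$, this is
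$$A^v=bE(u)+U,\qquad U_{ij}=m_j,\qquad E(u)=\sum_{r\ge0}z^r(F_r-F_{r+1}).\tag{9}$$
Here $F_0=1$, and $F_r=I_r-J_r$ for $r\ge1$, where
$$(I_r)_{ij}=\delta_{ij}\,1_{n_{ii}\ge r},\qquad (J_r)_{ij}=q^{2r-1}m_j\,1_{n_{ij}\ge r}.$$
In the rational case (9) holds with $E=1$.

Root $T_v$ at the image of $k$. By induction from the ends of $T_v$, condition (7) is equivalent to
$$\sum_jm_j=d,\qquad \sum_{j:\,n_{ij}\ge r}m_j=q^{1-2r}\quad(1\le r\le n_{ii}).\tag{10}$$
So $J_r$ takes the $m$-weighted average over each branch starting at depth $r$. For $s\ge r\geq1$ we get $J_rJ_s=J_rI_s$ and $J_sJ_r=I_sJ_r$, hence $F_rF_s=F_sF_r=F_s$. Therefore $E(u+t)=E(u)E(t)$.

Treat $A^k$ in the same way, obtaining $E',U',F'_s$. Extend $U,U'$ and $F_r,F_r'$ ($r\geq1$) by zero to $H_{vk}$. Then
$$U^2=dU,\qquad UU'U=\psi_{vk}\psi_{kv}U=U,$$
and likewise with $U,U'$ exchanged. For $r\ge1$, the $k$-th row and column of $F_r$ vanish, and $F_rU=UF_r=0$ by (10). Thus $F_r$ annihilates $U$, $U'$ and $F'_s$ ($s\geq1$) on both sides, and symmetrically for $F'_s$. Hence
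$$R_1=E\,(b+U),\qquad R_2=E'\,(b+U'),$$
where $E,E'$ commute with each other and with $U,U'$. They contribute $E(u+t)E'(u+t)$ to both sides of (1), and the remaining identity is (6). $\square$

### 3.2 Folding

We use a local form of the orbifold construction of [15]. In a solution (E) or (H), let $c$ have exactly two neighbours $v,v'$. Suppose that, after (a2) and (a3),
$$A^c=\begin{pmatrix}f&s\\s&f\end{pmatrix}$$
with $s$ constant. Write $B^c=B^c_{vv'}$.

Delete $c$ and everything beyond it, and attach two leaves $c_\pm$ to $v$. Identify $e_c$ with $e_{c_+}+e_{c_-}$, and let $A^v$ act on $e'=e_{c_+}-e_{c_-}$ as the scalar $B^c$. Put
$$B^v_{ic_\pm}=B^v_{c_\pm i}=B^v_{ic},\qquad B^v_{c_\pm c_\pm}=f+s,\qquad B^v_{c_\pm c_\mp}=f-s.$$

The result is again a solution. Indeed, $H_{vc_\pm}$ is the old $H_{vc}$, with $\pm e'$ in place of the walk $(v,c,v',c)$. Any other $H_{vi}$ acquires the invariant line $\mathbb Ce'$, on which $R_1/R_2=B^c/B^v_{ci}$ is an exponential. The reversed edges are treated alike. The operation can be repeated at other vertices.

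### 3.3 Classification

**Theorem 3.2.** *Let $G$ be a locally finite tree which is not a star. Every positive solution on $G$ is equivalent to one of the following:*

- **(c1)** *a solution* (F)*;*
- **(c2)** *a solution* (E)*, folded at no more than two vertices;*
- **(c3)** *a solution* (H)*, folded at a possibly empty set of vertices.*

Section 4 contains the proof. Every member of the list satisfies (1), though it is positive only for suitable parameters.

**Corollary 3.3.** *Let $R$ be a positive solution on such a tree.*

1. *Unless $R$ is equivalent to a trigonometric or rational solution, $G$ is one of $A_n$, $D_n$, $D_n^{(1)}$, $A_\infty$, $D_\infty$, $\mathbb Z$.*
2. *Let $G$ be finite with a single branch vertex, of degree three and adjacent to at most one leaf. Then $R$ is equivalent to the Temperley–Lieb solution for the Perron–Frobenius eigenvector. This applies to $E_6,E_7,E_8$ and their affine diagrams.*

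*Proof.* Part 1 lists the graphs occurring in (c2).

In part 2 the solution is (H) without folding, since no two leaves have a common neighbour. If $T_v$ is not a point, each of its ends carries total weight $q^{\pm1}$. For $\deg v\le3$ this forces $\psi_{vi}=q^{\pm1}$ for some $i$, and for both $i$ if $\deg v=2$. It is impossible for a leaf.

The map $\theta(x)=1/(d-x)$ is injective and fixes $q^{\pm1}$, so $\theta^n(0)\ne q^{\pm1}$. Moving inward along each arm, we find inductively that the outward weights are $\theta(0),\theta^2(0),\dots$ and that every $T_v$ is a point. Hence $d$ is an eigenvalue of $G$, and $d$ and all $\psi_{vi}$ are real.

By positivity, the products $A^v_{ij}A^v_{ji}=\psi_{vi}\psi_{vj}$, $i\ne j$, have a common sign. The three products at the branch vertex show that it is $+$. So all $\psi_{vi}$ have the sign of $d$. Multiplying $R$ by $-1$ and shifting $\lambda$ by $\pi i$ if necessary, we obtain a positive eigenvector. $\square$

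### 3.4 Example

Let $G$ be a path $v_1,\dots,v_n$, $n\ge2$, with $m\ge3$ leaves attached at each end. Take $q=\sqrt{m-1}$, so that $m/d=q$. Put $\psi_{vk}=1/d$ for each leaf $k$, and $\psi_{v_iv_{i+1}}=q^{-1}$. Let $T_{v_n}$ be a single edge, with $v_{n-1}$ at one end, the leaves at the other, and $\varepsilon=1$. Let all other $T_v$ be points. Then (7) holds, and the weights are positive for $0<u<\lambda$.

We have $\sum_i\psi_{vi}=d$ except at $v_n$, where the sum is $2q>d$. So the Perron–Frobenius eigenvalue exceeds $d$. For inner $j$ and $i\neq j$, the function
$$\frac{B^v_{ij}(u)B^v_{ij}(-u)}{A^v_{ij}(u)A^v_{ij}(-u)}\ \propto\ b(u)b(-u)$$
shows that $d^2$ is invariant under equivalence. Thus $G$ carries a positive solution which is not equivalent to that of [5, 6].

## 4 Proof of Theorem 3.2

### 4.1 Inner edges

For an inner edge $vw$ write $N'=N(v)\setminus\{w\}$, $\alpha=A^v_{ww}$ and $\beta=A^w_{vv}$. The letters $a,a'$ run over $N'$ and $N(w)\setminus\{v\}$.

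**Lemma 4.1.** *We can divide $R$ by a scalar function so that $R=1/u+O(1)$ and the following holds for each inner edge $vw$. After a gauge transformation on the edges $va$ and $wa'$,*
$$A^v=\begin{pmatrix}\alpha&\eta\\ \xi&P\end{pmatrix},\qquad B^v_{aw}=B^w_{va'}=B_+,\qquad B^v_{wa}=B^w_{a'v}=B_-,\tag{11}$$
*where $\xi,\eta$ are constant positive vectors, and similarly for $A^w$.*

*Put $\kappa=\eta\xi$, and let $B$ be either of $B_\pm$. Then $(\alpha,\beta;B)$ is a Fay triple, and*
$$P\xi=\bar\alpha\,\xi,\qquad \eta P=\bar\alpha\,\eta,\qquad P|_{\ker\eta}=B\,e^{uM}\tag{12}$$
*for a constant operator $M$. Moreover*
$$A^v(u)A^v(-u)=\rho(u),\qquad \rho(u):=B(u)B(-u)=\alpha(u)\alpha(-u)+\kappa.\tag{13}$$

We call this gauge *adapted* to $vw$.

*Proof.* The $(a',a)$ entry of (1) on $H_{vw}$ is
$$B^w_{va'}(u)\,A^w_{a'v}(u+t)\,A^v_{wa}(t)=A^w_{a'v}(t)\,A^v_{wa}(u+t)\,B^v_{aw}(u).$$
So for $f=A^w_{a'v}/A^v_{wa}$, the ratio $f(u+t)/f(t)$ does not depend on $t$. Hence $f\propto e^{\nu u}$ and $B^v_{aw}/B^w_{va'}=e^{\nu u}$. The $(a,a')$ entry gives $A^w_{va'}/A^v_{aw}\propto e^{\nu u}$, and then $H_{wv}$ gives $B^v_{wa}/B^w_{a'v}=e^{\nu u}$.

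A real gauge transformation makes all $B^v_{aw}$ and $B^w_{va'}$ equal, so that every $\nu$ is zero. Then $A^v_{aw}=C_1\xi_a$ and $A^v_{wa}=C_2\eta_a$, with functions $C_1,C_2$ and positive constants $\xi_a,\eta_a$. The $(N',N')$ block of (1) on $H_{vw}$ is
$$B(u+t)P(u)P(t)+C_1(u)C_2(t)\beta(u+t)\,\xi\eta=B(u)B(t)P(u+t),$$
with $B=B_+$. Since $\kappa>0$, its trace shows that $C_1(u)C_2(t)$ is symmetric in $u,t$. We may therefore take $C_1=C_2=C$. The $(w,N')$ block is
$$C(u)B(u+t)\,\eta P(t)+\alpha(u)\beta(u+t)C(t)\,\eta=\beta(t)B(u)C(u+t)\,\eta.$$
If $C$ vanishes to order $n$, the lowest terms give $u^n+t^n=(u+t)^n$, so $n=1$.

Normalize $C=u+\cdots$ and divide $R$ by $C$. For an adjacent inner edge $vw'$, the corresponding function is $\sim A^v_{ww'}\sim1$. A common shift of the gauge parameters on the edges adjoining it makes this function equal to $1$. The inner edges form a connected graph, so one division serves for all of them.

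Now the $(w,N')$ block says that $\eta$ is a left eigenvector of $P(t)$. Its residue at $u=-t$ shows that the eigenvalue is $\bar\alpha(t)$, and the block becomes (5). Transposition gives $P\xi=\bar\alpha\xi$. On $\ker\eta$, the $(N',N')$ block says that $P/B$ is a one-parameter group. Its residue at $u=-t$, applied to $\xi$, gives the formula for $\rho$. The first identity in (13) then follows from (12). The space $H_{wv}$ gives the same equations with $B=B_-$. $\square$

By (4) and (13), the point of $B$ has a different $X$-coordinate from that of $\alpha$, and likewise from that of $\beta$. By Lemma 2.1 it is a smooth point.

The products $A^v_{aw}B^v_{aw}\propto B_+$ and $A^v_{wa}B^v_{wa}\propto B_-$ are gauge invariant. Taking $a$ inner shows that the pair $\{B_+,B_-\}$ is the same for all inner edges.

We put $B=B_-$ and, multiplying $R$ by an exponential, assume $B=\Phi(u,-\lambda)$. For $\mu\in\lambda+L$ we have $B(\mu)=0$, so (12) and (13) give
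$$\alpha(\mu)\ne0,\qquad P(\mu)=\xi\eta/\alpha(\mu).\tag{14}$$
Thus $A^v(\mu)$ has rank one and no zero entry.

### 4.2 Leaves

Keep the adapted gauge, write $A=A^v$, and let $k\in N'$ be a leaf. On $H_{vk}$ we have $R_1=A$ and $R_2=D=B\oplus Q$, where $Q$ is diagonal with entries $Q_i=B^v_{ik}$, $i\in N'$. Put $r_i=Q_i/B$, $r_w=1$ and $\gamma=\eta Q\xi/\kappa$. Extend $M$ by $M\xi=0$.

**Lemma 4.2.**

- **(d1)** *$(\bar\alpha,\gamma;B)$ is a Fay triple, and $\eta(Q-\gamma)=\eta_0e^{-uM}$ for a constant row vector with $\eta_0\xi=0$. Also $Q_i(u)Q_i(-u)=\rho(u)$.*
- **(d2)** *For each $\mu\in\lambda+L$ there is exactly one $j=j(\mu)$ with $Q_j(\mu)\ne0$. For all $i\in N(v)$,*
$$\frac{A_{ij}(u)}{A_{ij}(\mu)}=\frac{A_{ji}(u)}{A_{ji}(\mu)}=r_i(\mu-u).$$
- **(d3)** *For $\ell\in L$, the map $f(u)\mapsto\chi_\gamma(\ell)^{-1}f(u+\ell)$ permutes the $Q_i$. The set $\Sigma_i=\{\mu:j(\mu)=i\}$ is invariant under $2L$, and it determines $r_i$ up to a factor $e^{\nu u}$.*

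*Proof.* The $(w,N')$ block of (1) is
$$\alpha(u)B(u+t)\,\eta+\eta\,Q(u+t)P(t)=B(t)\,\eta\,Q(u).$$
Applied to $\xi$, it gives the Fay triple. Restricted to $\ker\eta$, it gives $\eta Q(u+t)e^{tM}=\eta Q(u)$, which is the second assertion. In particular $Q_i-\gamma$ is entire, and (1) continues meromorphically to all $u,t$. The residue of (1) at $u+t=0$ gives $D(u)D(-u)=\rho(u)$. This proves (d1).

At $u+t=\mu$ we have
$$A(u)D(\mu)A(\mu-u)=D(\mu-u)A(\mu)D(u).$$
So $D(\mu)$ has rank one, which defines $j$. Comparing images gives $A(u)e_j\propto D(\mu-u)A(\mu)e_j$, and the $w$-component fixes the factor. Rows are compared in the same way. This proves (d2).

Write $\tilde P=P/B$ and $\tilde Q=Q/B$. The $(N',N')$ block is
$$\tilde P(u)\tilde Q(u+t)\tilde P(t)+\frac{\xi\eta}{B(u)B(t)}=\tilde Q(t)\tilde P(u+t)\tilde Q(u).$$
Put $u=\ell$. The second term vanishes, and $\tilde Q(\ell)$ is the scalar $\chi_\gamma(\ell)/\chi_B(\ell)$. By (12), $\tilde P(\ell)$ is invertible and $\tilde P(\ell+t)=\tilde P(\ell)\tilde P(t)$. Hence the diagonal matrices $Q(t+\ell)$ and $\chi_\gamma(\ell)Q(t)$ are conjugate, which is the first claim of (d3).

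The poles of $r_i$ are simple and form the set $\Sigma_i$. Since $r_i(u)r_i(-u)=1$, its zeros form $-\Sigma_i$. If $r_{i'}(u)\propto r_i(u+\ell)$, then $\Sigma_{i'}=\Sigma_i-\ell$ and $-\Sigma_{i'}=-\Sigma_i-\ell$. So $\Sigma_i+2\ell=\Sigma_i$. Finally, $r_i$ has order at most two. Hadamard's theorem, together with $r_i(u)r_i(-u)=1$ and $r_i(0)=1$, gives the last claim. $\square$

Suppose now that $B_+=B_-$, and let $\tau(k)=j(\lambda)$. This is a leaf, because $B^v_{ik}\sim B$ for inner $i$. Lemma 4.2 applies equally to the rows of $B^v$, through $H_{kv}$. So the leaf block of $B^v(\lambda)$ is a monomial matrix, and $\tau$ is a permutation of the leaves in $N(v)$. Let it fix the inner neighbours.

By (d2) and Lemma 4.1, the matrix $\Theta_{ij}=A_{ij}(\lambda-u)/A_{ij}(\lambda)$ is symmetric and
$$B^v_{ij}=B\,\Theta_{i,\tau j}=B\,\Theta_{\tau^{-1}i,j}.$$
Hence $B^v_{\tau i,\tau j}=B^v_{ij}$. Applying (a4) at each inner vertex, we may assume that $j(\lambda)=k$ and
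$$B^v_{ij}(u)=B^v_{ji}(u)=B(u)\,\frac{A^v_{ij}(\lambda-u)}{A^v_{ij}(\lambda)}.\tag{15}$$
This crossing relation is preserved by (a2) and (a3).

### 4.3 The case (c1)

Assume $B_+\ne B_-$. Then $\alpha,\beta$ do not determine the third member of a Fay triple, so both have the singular point. The points of $B_\pm$ have the same $X$-coordinate by (13). They are distinct, since otherwise the lines in Lemma 2.1, and hence the constant terms, would agree. So $B_+\sim\bar B_-$ and $B_+\not\sim B_-$.

Now (12) forces $\ker\eta=0$, that is, $\deg v=2$. Suppose the other neighbour of $v$ is a leaf. Then $Q=\gamma$ has the singular point by (d1) and Lemma 2.1. This gives $\rho(u)=\alpha(u)\alpha(-u)$, contradicting (13). The argument applies to every inner edge, so $G=\mathbb Z$.

Use (a1) to make $B_-=b$, and a gauge on $vw$ to make $\alpha=h$. By Lemma 2.1, $\beta=h$ and $B_+=\bar b$. Adapt the gauge edge by edge along the line. Then (12) and (13) show that each $A^n$ has diagonal entries $h$, and constant off-diagonal entries with product $1$. After (a3) this is (F).

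### 4.4 The case (c2)

Assume that $B_+=B_-$ and that $L$ has rank two. We first examine an inner edge $vw$ with $|N'|\ge2$.

No entry $A_{ij}$ with $i\ne j$ in $N'$ can be proportional to some $e^{\nu u}$. Otherwise (14) would give $\chi_\alpha(\ell)=e^{-\nu\ell}$, and $e^{\nu u}\alpha$ would be elliptic with a single simple pole. By Lemma 4.1, $N'$ therefore consists of leaves. Fix one of them, $k$. Every $\Sigma_i$ is nonempty, since otherwise $A_{ik}\sim1$ by (d2) and (d3).

It follows that the $Q_i$ are distinct, that $L$ permutes them transitively, and that $2L$ fixes each. So the entire functions $Q_i-\gamma$ have the multipliers $\chi_\gamma$ on $2L$. Hence they equal $s_ie^{\nu u}$, with constants $s_i$ and a common $\nu$. An element $\ell\in L$ multiplies $s_i$ by $e^{\nu\ell}/\chi_\gamma(\ell)=\pm1$. Thus $|N'|=2$ and
$$Q_\pm=e^{\nu u}(f\pm s),\qquad f=e^{-\nu u}\gamma,\quad s\neq0.$$
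By (d1), $f$ is odd, $s^2=\rho(u)-\gamma(u)\gamma(-u)$, $\xi_+\eta_+=\xi_-\eta_-$, and $M=-\nu$ on $\ker\eta$.

Use (a3) to make $\xi_+=\xi_-$, and apply the gauge $-\nu/2$ on both leaf edges. The weights now have the folded form of Section 3.2. In the original gauge, the unfolded vertex $c$ has
$$A^v_{cc}=\bar\alpha,\qquad A^c=\begin{pmatrix}\gamma&s\\s&\bar\gamma\end{pmatrix},\qquad B^c=B.$$

After unfolding, the graph is a path. Label it by integers, with $01$ an inner edge. Choose the gauge on this edge so that $A^0_{11}=\Phi(u,\omega)$. Lemma 2.1 gives $\omega_1\notin L$ and $A^1_{00}=\Phi(u,-\omega_1)$. Adapt the gauge on the next edge. By (12), $A^1_{22}=\Phi(u,\omega_1)$, and by (13) the off-diagonal entries of $A^1$ have product $\wp(\lambda)-\wp(\omega_1)$. Continuing in both directions, with (d1) at the ends, we obtain the weights (E).

Consider a right end $n$; a left end is similar. If $n$ is a single leaf, (d1) gives $\wp(\omega_n)=\wp(\lambda)$. As $\omega_{n-1}\notin L$, this means $\omega_{n+1}\in L$, so the interval is maximal there. If $n$ is an unfolded vertex, then $\wp(\lambda)-\wp(\omega_n)=s^2\ne0$. The solution (E) then continues beyond $n$, and ours is its folding at $n$. This proves (c2).

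### 4.5 The case (c3)

Assume that $B_+=B_-$ and that $L$ has rank at most one. By (a1) we take $L=\pi i\mathbb Z$ or $0$, $B=b$ and $R=[\lambda]/u+O(1)$. The Kronecker functions now have the form $e^{\nu u}(b+\psi)$.

*Step 1: reduction to the form (8).* Choose the gauge on each inner edge so that $A^v_{ww}=b+\psi_{vw}$. By (14), $\psi_{vw}\ne0$, and by Lemma 2.1, $A^w_{vv}=b+\psi_{vw}^{-1}$. For a leaf $k$ at $v$, (d3) leaves two possibilities.

(i) $\Sigma_k=\lambda+L$. Then $r_k=e^{\nu u}[\lambda+u]/[\lambda-u]$, and the other $r_i$ are exponentials. Remove $\nu$ by a gauge on $vk$. We get $B^v_{kk}=b+d$. By (15) and the residue at $u=0$,
$$A^v_{kk}=\frac{[2\lambda-u]}{d\,[u]}=b+\frac1d.$$

(ii) $L=\pi i\mathbb Z$, $\Sigma_k=\lambda+2L$, and $\Sigma_{k'}=\lambda+\pi i+2L$ for a second leaf $k'$. Then
$$r_k=e^{\nu u}\,\frac{\sinh\frac{\lambda+u}2}{\sinh\frac{\lambda-u}2},\qquad r_{k'}=e^{\nu u}\,\frac{\cosh\frac{\lambda+u}2}{\cosh\frac{\lambda-u}2},$$
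and the other $r_i$ are exponentials. Since $B^v$ is symmetric, $k'$ is also of type (ii), with partner $k$ and the same $\nu$. By (d2) at $\mu=\lambda$ and $\mu=\lambda+\pi i$, we have $A_{ik}\propto A_{ik'}$ for $i\ne k,k'$.

Remove $\nu$ by equal gauges on $vk$ and $vk'$. Use (a3) to make $A_{ij}(\lambda)$ independent of $i$. Then (15) and the residue at $u=0$ show that the $\{k,k'\}$ blocks of $B^v$ and $A^v$ are
$$\begin{pmatrix}h+1&h-1\\h-1&h+1\end{pmatrix},\qquad \frac12\begin{pmatrix}h+b&h-b\\h-b&h+b\end{pmatrix}.$$
Outside these blocks the rows $k,k'$ agree, and so do the columns. This is the folding of a vertex $c$ with
$$A^v_{cc}=h,\qquad A^c=\begin{pmatrix}h&1\\1&h\end{pmatrix},\qquad B^c=b.$$
Unfold it, and continue $c$ by an infinite ray carrying the same weights. Apply the gauge $1/2$ on each outward edge of the ray, including $vc$. Then $A^v_{cc}=b+q^{-1}$, and after (a3) the ray has weights (H) with one-point trees.

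At each inner vertex $v$ of $G$, the diagonal entries of $A=A^v$ are now $b+\psi_i$, the others are $\sim1$, and $A(\lambda)$ has rank one. By (15) and (a3), the weights take the form (8), for some complex symmetric matrix $x$ with zero diagonal.

The unfolded matrix is a restriction of the old one to an invariant subspace, so (12) and (13) still hold. By positivity, the numbers
$$A_{ij}(0)A_{ji}(0)=\psi_i\psi_je^{2x_{ij}\lambda}\qquad(i\ne j)$$
lie on one open ray in $\mathbb C$. Therefore:

$(*)$ for fixed $i$, no sum of $\psi_le^{2x_{il}\lambda}$ over a nonempty set of indices $l\ne i$ vanishes.

It remains to construct $T_v$.

*Step 2: $|x|$ is a pseudometric.* Put $n=x_{ij}$. The $(i,j)$ entry of (13) is
$$\sum_l\psi_le^{2x_{il}\lambda}\,e^{(x_{lj}-x_{li})(\lambda+u)}=-e^{n\lambda}\bigl(b(u)e^{nu}+b(-u)e^{-nu}\bigr).\tag{16}$$
The left side is a finite sum of exponentials. In the rational case this forces $n=0$ and $\sum\psi_l=d$, so $T_v$ is a point.

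In the trigonometric case, regularity at $u=\pi i$ forces $n\in\mathbb Z$. For $n=0$ the right side is $d$. For $n=-p<0$ it is
$$q^{-p}\Bigl(q\,e^{pu}+q\,e^{-pu}+(q-q^{-1})\sum_{r=1}^{p-1}e^{(2r-p)u}\Bigr).\tag{17}$$
For $n=p>0$, replace $q$ by $q^{-1}$. By $(*)$, every $x_{lj}-x_{li}$ lies in $\{-|n|,-|n|+2,\dots,|n|\}$. Thus
$$|x_{lj}-x_{li}|\le|x_{ij}|,\qquad x_{ij}+x_{il}+x_{lj}\in2\mathbb Z.$$

Suppose $x_{ij}>0>x_{il}$. The inequality for the pair $(i,j)$ gives $x_{jl}\le x_{ij}-|x_{il}|$, and for the pair $(i,l)$ it gives $x_{jl}\geq x_{ij}-|x_{il}|$. For the pair $(j,l)$ it gives $|x_{jl}|\ge x_{ij}+|x_{il}|$, a contradiction. So no row contains both signs. Moreover, $x_{ij}=0$ implies that rows $i$ and $j$ coincide. Hence all nonzero entries of $x$ have one sign $-\varepsilon$.

As before we may take $\varepsilon=1$. Then $|x_{ij}|$ is an integral pseudometric in which all triangles have even perimeter.

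*Step 3: the pseudometric comes from a tree.* The derivation of (9) used only the properties just established. Apply it with $k=w$, an inner neighbour of $v$; the gauge there is the adapted one.

Take the pair $(w,i)$ in (16), and let $p=|x_{iw}|>0$. By (17),
$$\sum_{j:\,n_{ij}=r}m_j=\begin{cases}q^{1-2r},& r=0,\ p,\\ q^{1-2r}-q^{-1-2r},&0<r<p.\end{cases}$$
Together with the case $n=0$ of (16), this gives (10).

By (10), $E(u)$ fixes $e_w$ and the vector $(1,\dots,1)$. The space $\ker\eta$ is complementary to their span, and $U$ vanishes on it. So (12) shows that $E(u)$ is a one-parameter group. Its coefficients $F_r-F_{r+1}$ are then orthogonal idempotents, whence $F_r^2=F_r$. Since $I_rJ_r=J_rI_r=J_r$, this means $J_r^2=J_r$.

If $n_{ij}<r$, the $(i,j)$ entry of this identity says that the sum of $m_l$ over all $l$ with $n_{il}\ge r$ and $n_{lj}\ge r$ vanishes. Such an $l$ differs from $w$, so by $(*)$ there is none. Hence
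$$n_{ij}\ge\min(n_{il},n_{lj})\qquad\text{for all }i,j,l.$$

This is the classical criterion for a tree metric. Explicitly, take the pairs $(i,r)$ with $0\le r\le n_{ii}$, identify $(i,r)$ with $(j,r)$ when $r\le n_{ij}$, and join $(i,r-1)$ to $(i,r)$. The result is a tree $T_v$. Under $i\mapsto(i,n_{ii})$, the distance from $i$ to $j$ is $n_{ii}+n_{jj}-2n_{ij}=|x_{ij}|$. Finally, (10) is equivalent to (7). This proves (c3) and completes the proof of Theorem 3.2. $\square$

## 5 Graphs with cycles, and stars

If a connected simple graph has no cycle of length four, its face operator still has the form (2). A positive solution therefore lifts to the universal covering tree, where Theorem 3.2 applies. Among the trees in Corollary 3.3(1), only $\mathbb Z$ covers a graph with a cycle. So, apart from stars, the only finite graphs of this kind which can carry genuinely elliptic positive weights are $A_n$, $D_n$, $A_n^{(1)}$ and $D_n^{(1)}$.

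On a star with $N$ leaves, (1) is the star–triangle relation for an $N$-state spin model. There is no inner edge, so Lemma 4.1 is unavailable, and we do not obtain a classification. Section 3 does produce solutions on stars. Let $q^2=p\geq2$ be an integer and $\varepsilon=1$.

Without folding, (7) is satisfied by any finite tree with degrees $1$ and $p+1$, with $p+1$ states at each end. The tree with a single inner vertex gives a spin form of the two-colour solution of [7]. If instead every neighbour of the centre has weight $q^{-1}$ and is folded, (7) places $p+1-\deg y$ pairs of states at each vertex $y$. These are the spin spaces introduced in [8], which is the closest earlier construction to the family (H).

## References

[1] R. J. Baxter, Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain II, *Ann. Phys.* **76** (1973) 25–47.

[2] G. E. Andrews, R. J. Baxter and P. J. Forrester, Eight-vertex SOS model and generalized Rogers–Ramanujan-type identities, *J. Stat. Phys.* **35** (1984) 193–266.

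[3] V. Pasquier, Exact solubility of the $D_n$ series, *J. Phys. A* **20** (1987) L217.

[4] A. Kuniba and T. Yajima, Local state probabilities for solvable restricted solid-on-solid models: $A_n$, $D_n$, $D_n^{(1)}$ and $A_n^{(1)}$, *J. Stat. Phys.* **52** (1988) 829–883.

[5] V. Pasquier, Two-dimensional critical systems labelled by Dynkin diagrams, *Nucl. Phys. B* **285** (1987) 162–172.

[6] A. L. Owczarek and R. J. Baxter, A class of interaction-round-a-face models and its equivalence with an ice-type model, *J. Stat. Phys.* **49** (1987) 1093–1115.

[7] P. Di Francesco, New integrable lattice models from Fuss–Catalan algebras, hep-th/9807074.

[8] *Integrable edge models with tree-structured spin spaces*, arXiv:2612.33905.

[9] D. Gepner, Graph IRF models and fusion rings, hep-th/9306143.

[10] J.-B. Zuber, Conformal, integrable and topological theories, graphs and Coxeter groups, hep-th/9412202.

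[11] M. Jimbo and J. Shiraishi, A coset-type construction for the deformed Virasoro algebra, *Lett. Math. Phys.* **43** (1998) 173–185.

[12] H. W. Braden and V. M. Buchstaber, The general analytic solution of a functional equation of addition type, *SIAM J. Math. Anal.* **28** (1997) 903–923.

[13] A. Polishchuk, Classical Yang–Baxter equation and the $A_\infty$-constraint, *Adv. Math.* **168** (2002) 56–95.

[14] J. H. H. Perk and C. L. Schultz, New families of commuting transfer matrices in $q$-state vertex models, *Phys. Lett. A* **84** (1981) 407–410.

[15] P. Fendley and P. Ginsparg, Non-critical orbifolds, *Nucl. Phys. B* **324** (1989) 549–580.
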